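\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{exmps}[thm]{Examples}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\z}{^{[0]}}
\newcommand{\w}{^{[1]}}
\newcommand{\act}{\rightharpoonup}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title[Hopf Algebroids from Partial Actions and Coactions]{Hopf Algebroids from Partial Actions and Coactions, without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
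Batista and Vercruysse obtained Hopf algebroids from partial actions of cocommutative Hopf algebras, and from partial coactions of commutative ones, on commutative algebras. We replace these hypotheses by a necessary and sufficient condition. For any Hopf algebra $H$ and any partial $H$-module algebra $A$, the direct factors of $\ul{A\#H}$ that are Hopf algebroids compatibly with $H$ correspond to the braided commutative partial Yetter--Drinfeld coactions on $A$ with bijective Drinfeld map. Neither symmetry of the action nor bijectivity of the antipode is assumed. The dual Kellendonk--Lawson theorem and the skew pairing between the two constructions are extended to this setting as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A partial action of a group on a set determines a groupoid, and the groupoids that arise in this way can be recognized by a functor to the group \cite{Aba,KL}. Partial actions and coactions of Hopf algebras were introduced in \cite{CJ}, and Batista and Vercruysse \cite{BV} found two Hopf algebraic versions of this groupoid. If a cocommutative Hopf algebra $H$ acts partially on a commutative algebra $A$, then the partial smash product $\ul{A\#H}$ is a Hopf algebroid over $A$. If a commutative Hopf algebra $H$ coacts partially on a commutative algebra $A$, then a direct factor $A\ul\ot H$ of $A\ot H$ is a Hopf algebroid. They also proved a converse to the second construction, and a duality between the two.

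For global actions, commutativity is known to be unnecessary. Extending work of Lu \cite{Lu}, Brzezi\'nski and Militaru \cite{BM} showed that $A\#H$ is a bialgebroid, with the expected structure maps, exactly when $A$ is a braided commutative Yetter--Drinfeld module algebra. It is then a Hopf algebroid if the antipode $S$ of $H$ is bijective \cite{Bo}. Stoji\'c \cite{St} completed the proof that the antipode of \cite{BM} is anti-multiplicative, and treated arbitrary $S$ by means of compatible pairs of Yetter--Drinfeld algebras.

For partial actions, the results that we know of concern special situations. For bijective $S$, the universal algebra $H_{par}$ is both a partial smash product and a Hopf algebroid \cite{ABV}; a related global smash product is studied in \cite{BHV}. Partial crossed products are treated in \cite{BMT}, again under (co)commutativity assumptions, and the case where $A$ is the base field in \cite{MPS}. The scalar extensions of B\'alint and Szlach\'anyi \cite{BS} can be applied to $H_{par}$. They give bialgebroids from Yetter--Drinfeld algebras over $H_{par}$, with an antipode in the Frobenius case.

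In this paper, the two constructions of \cite{BV} and the global one become instances of a single classification. In Section \ref{se:YD} we impose the Yetter--Drinfeld and braided commutativity conditions on an algebra $A$ for which the action and the coaction $\rho(a)=a\z\ot a\w$ are \emph{both} partial. We show that $P=\rho(1_A)$ is then a central idempotent of $\ul{A\#H}$, and that $P\,\ul{A\#H}$ is a left Hopf algebroid in the sense of Schauenburg. It is a Hopf algebroid in the full sense as soon as the Drinfeld map
\[
u:A\to A,\qquad u(a)=S^2(a\w)\cdot a\z,
\]
is bijective. This holds under the hypotheses of \cite{BV}, where $u$ is the identity, and whenever $\rho$ is global and $S$ is bijective. It is not automatic: we give an example over Sweedler's Hopf algebra with $u=0$.

Section \ref{se:converse} contains the converse, and hence the main result, Theorem \ref{th:main}. Every Hopf algebroid structure on a direct factor of $\ul{A\#H}$, whose comultiplications and antipode are induced by those of $H$, comes from a unique such $\rho$ with $u$ bijective. Here $H$ and the partial action are arbitrary; symmetry of the action is part of the conclusion. For $\ul{A\#H}$ itself we obtain the partial version of the Brzezi\'nski--Militaru theorem, and we deduce a noncommutative form of the dual Kellendonk--Lawson theorem. The skew pairing of \cite{BV} is extended in Section \ref{se:dual}. Section \ref{se:concl} summarizes the results and says what remains open.

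\section{Preliminaries: Hopf algebroids and partial smash products}

Throughout, $H$ is a Hopf algebra over a field $k$. Its antipode $S$ is not assumed to be bijective. We write $\Delta(h)=h_1\ot h_2$, and $Sh_1$ stands for $S(h_1)$.

\subsection{Hopf algebroids}

We use the conventions of \cite{Bo,BV}. A \emph{left $A$-bialgebroid} is an algebra $\Hh$ with an algebra map $s_l$ and an anti-algebra map $t_l$ from $A$ to $\Hh$, with commuting images, and with an $A$-coring structure $(\Delta_l,\epsilon_l)$ on the bimodule $a\cdot x\cdot b=s_l(a)t_l(b)x$. One requires that $\Delta_l$ is an algebra map into the Takeuchi product, which consists of the $\sum x\ot_Ay$ with $\sum xt_l(a)\ot_Ay=\sum x\ot_Ays_l(a)$ for all $a$, and that
\[
\epsilon_l(1)=1,\qquad \epsilon_l(xy)=\epsilon_l(x\,s_l\epsilon_l(y))=\epsilon_l(x\,t_l\epsilon_l(y)).
\]
We write $\Delta_l(x)=x_{(1)}\ot_Ax_{(2)}$. Following \cite{Sch}, $\Hh$ is \emph{left Hopf} if $x\ot y\mapsto x_{(1)}\ot_Ax_{(2)}y$ is a bijection $\Hh\ot_{A^{op}}\Hh\to\Hh\ot_A\Hh$. Here $xt_l(a)\ot y=x\ot t_l(a)y$ in the domain.

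\emph{Right bialgebroids} $(s_r,t_r,\Delta_r,\epsilon_r)$ are defined symmetrically, with bimodule structure $a\cdot x\cdot b=xs_r(b)t_r(a)$. Their tensor product $\ot^r$ satisfies $xs_r(a)\ot^ry=x\ot^ryt_r(a)$, and the Takeuchi condition is $\sum s_r(a)x\ot^ry=\sum x\ot^rt_r(a)y$. A \emph{Hopf algebroid} is an algebra with a left and a right bialgebroid structure, over anti-isomorphic bases, and an anti-algebra map $\Ss$ such that
\begin{enumerate}[(H1)]
\item $s_l\epsilon_lt_r=t_r$, $t_l\epsilon_ls_r=s_r$, $s_r\epsilon_rt_l=t_l$ and $t_r\epsilon_rs_l=s_l$;
\item $(\Delta_l\ot I)\Delta_r=(I\ot\Delta_r)\Delta_l$ and $(I\ot\Delta_l)\Delta_r=(\Delta_r\ot I)\Delta_l$;
\item $\Ss t_l=s_l$ and $\Ss t_r=s_r$;
\item $\mu(\Ss\ot I)\Delta_l=s_r\epsilon_r$ and $\mu(I\ot\Ss)\Delta_r=s_l\epsilon_l$, where $\mu$ is the product.
\end{enumerate}
Source and target maps are injective, and (H1) shows that $s_r$ and $t_l$ have the same image, as do $t_r$ and $s_l$. We always identify the right base with $A^{op}$ in such a way that $s_r=t_l$.

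\subsection{Partial actions}

Let $A$ be an algebra with unit $e$. A \emph{partial action} of $H$ on $A$ is a linear map $h\ot a\mapsto h\cdot a$ such that, writing $e_h=h\cdot e$,
\[
1\cdot a=a,\qquad h\cdot(ab)=(h_1\cdot a)(h_2\cdot b),\qquad h\cdot(l\cdot a)=e_{h_1}(h_2l\cdot a).
\]
It is \emph{symmetric} if also $h\cdot(l\cdot a)=(h_1l\cdot a)e_{h_2}$. The third axiom implies
\begin{equation}\label{eq:e}
hl_1\cdot e_{Sl_2}=e_{h_1l}\,e_{h_2}.
\end{equation}

It is convenient to compute inside the standard globalization of \cite{AB}. The convolution algebra $B=\operatorname{Hom}_k(H,A)$ is an $H$-module algebra by $(h\triangleright f)(l)=f(lh)$. We identify $A$ with its image under the injective multiplicative map $a\mapsto(l\mapsto l\cdot a)$. Then $h\cdot a=e(h\triangleright a)$, and the partial action is symmetric if and only if $e$ commutes with all $h\triangleright a$. In the ordinary smash product $U=B\#H$ we have
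\begin{equation}\label{eq:U}
eha=(h_1\cdot a)h_2,\qquad fS(h)=S(h_1)(h_2\triangleright f)\qquad(a\in A,\ f\in B).
\end{equation}
The subspace $T=AH\cong A\ot H$ is closed under products and has $e$ as a left unit. The \emph{partial smash product} is $R=\ul{A\#H}=Te$. It is spanned by the elements $a\#h=ahe=ae_{h_1}h_2$.

The map $\delta:U\to U\ot H$, $\delta(fh)=fh_1\ot h_2$, is an algebra map with $\delta(R)\subseteq R\ot H$. Furthermore, $A$ is a left $T$-module by $ah\act b=a(h\cdot b)$. Note that $x\act e=(I\ot\epsilon)(x)$ for $x\in R$.

\subsection{Standard structures}

For a central idempotent $P\in R$, put
\[
\Hh=PR,\qquad s(a)=Pa,\qquad \pi(h)=Phe=ehP.
\]
The map $\pr:T\to\Hh$, $\pr(x)=Pxe$, is surjective and multiplicative, and sends $ah$ to $s(a)\pi(h)$. In particular
\begin{equation}\label{eq:a}
\pi(h)s(a)\pi(l)=s(h_1\cdot a)\pi(h_2l).
\end{equation}

\begin{defi}
A left $A$-bialgebroid structure on the algebra $\Hh$ is \emph{standard} if
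\[
s_l=s,\qquad \Delta_l\pi(h)=\pi(h_1)\ot_A\pi(h_2),\qquad \epsilon_l\pi(h)=e_h.
\]
A Hopf algebroid structure is \emph{standard} if, in addition, $\Delta_r\pi(h)=\pi(h_1)\ot^r\pi(h_2)$ and $\Ss\pi=\pi S$.
\end{defi}

Nothing is prescribed for the target maps. The smash product Hopf algebroid of \cite{BV} is standard, with $P=e$. So is the partial split Hopf algebroid of \cite{BV}, for the trivial action $h\cdot a=\epsilon(h)a$, and so is $H_{par}$.

\section{Partial Yetter--Drinfeld algebras}\label{se:YD}

\subsection{Definition and examples}

\begin{defi}
Let $H$ act partially on $A$. A \emph{partial Yetter--Drinfeld structure} on $A$ is a linear map $\rho:A\to A\ot H$, $\rho(a)=a\z\ot a\w$, such that for all $a,b\in A$ and $h\in H$:
\begin{enumerate}[(PYD1)]
\item $\rho(ab)=a\z b\z\ot b\w a\w$ and $a\z\epsilon(a\w)=a$;
\item $a^{[0][0]}\ot a^{[0][1]}\ot a\w=a\z e\z\ot e\w a\w_1\ot a\w_2$;
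\item $h_1\cdot a\z\ot h_2a\w=(h_2\cdot a)\z\ot(h_2\cdot a)\w h_1$;
\item $ba\z\ot a\w=a\z(a\w_1\cdot b)\ot a\w_2$.
\end{enumerate}
It is \emph{global} if $\rho(e)=e\ot1$. Its \emph{Drinfeld map} is $u(a)=S^2(a\w)\cdot a\z$.
\end{defi}

The first two axioms say that $\rho$ is a partial coaction of the bialgebra $H^{op}$. The last one is braided commutativity, which we include in the definition. When the action and the coaction are global, we recover the braided commutative Yetter--Drinfeld module algebras of \cite{BM}.

Write $t(a)=a\z a\w$ for $\rho(a)$ viewed in $T$, and let $P=t(e)$. Axiom (PYD4) says that $t(a)$ commutes with $A$. In that case $t(a)\in R$ and $t(b)t(a)=a\z b\z b\w a\w$. Hence (PYD1) and (PYD4) together are equivalent to
\begin{equation}\label{eq:Y1}
t(a)b=bt(a),\qquad t(ab)=t(b)t(a),\qquad t(a)\act b=ba.
\end{equation}
Then $t$ is injective and $P$ is an idempotent that acts as the identity on $A$. Given \eqref{eq:Y1}, the axioms (PYD2) and (PYD3) become, respectively,
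\begin{gather}
t(a\z)\ot a\w=(P\ot1)\,\delta(t(a)),\label{eq:Y2}\\
eh\,t(a)=t(h_2\cdot a)h_1.\label{eq:Y3}
\end{gather}
From \eqref{eq:Y2} we get
\begin{equation}\label{eq:inv}
t(a\z)S(a\w)=Pa.
\end{equation}

\begin{exmps}\label{ex:basic}
\begin{enumerate}[(1)]
\item The trivial coaction $\rho(a)=a\ot1$ satisfies the axioms if and only if $A$ is commutative and $h_1\cdot a\ot h_2=h_2\cdot a\ot h_1$ for all $h,a$. Here $u=I$.
\item For the trivial action, a partial coaction $\rho$ satisfies the axioms if and only if $A$ is commutative and $\rho(A)\subseteq A\ot Z(H)$. Again $u=I$.
\item Let $C$ be a braided commutative Yetter--Drinfeld module algebra, with action $\triangleright$ and coaction $\rho_C$. Let $f',f''$ be central idempotents of $C$, with $f'$ coinvariant and $f''$ invariant, and put $f=f'f''$. On $A=fC$ define
\[
h\cdot a=f(h\triangleright a),\qquad \rho(a)=(f\ot1)\rho_C(a).
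\]
Multiplication by $f'$ is colinear and multiplication by $f''$ is $H$-linear, so each axiom is the corresponding identity in $C$ multiplied by $f$. Thus $\rho$ is a partial Yetter--Drinfeld structure, and it is global if $f''=1$.

For instance, let $H$ be finite-dimensional and $C=H^*$, with $(h\triangleright\phi)(l)=\phi(lh)$ and $\phi\z(l)\phi\w=\phi(l_2)S^{-1}(l_3)l_1$. This is the Heisenberg double example of \cite{Lu}. Its coinvariants are the central elements, so $A$ may be any direct factor of $H^*$.
\end{enumerate}
\end{exmps}

For the rest of this section, $\rho$ is a partial Yetter--Drinfeld structure.

\begin{lemma}\label{le:rules}
The action is symmetric and $P$ is central in $R$. In $\Hh=PR$ we have
\begin{equation}\label{eq:b}
\pi(h)t(a)\pi(l)=t(h_2\cdot a)\pi(h_1l)=\pi(hl_1)t(Sl_2\cdot a).
\end{equation}
The coaction is symmetric as well, that is,
\begin{equation}\label{eq:sym}
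a^{[0][0]}\ot a^{[0][1]}\ot a\w=e\z a\z\ot a\w_1e\w\ot a\w_2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Y3}, $(eh)(Pl)=t(e_{h_2})h_1l$. Letting both sides act on $a$ gives $h\cdot(l\cdot a)=(h_1l\cdot a)e_{h_2}$, which is the symmetry of the action.

Next, \eqref{eq:Y3} gives $t(Sh\cdot a)=eS(h_1)t(a)h_2$. Since $(h\triangleright e)e=e_h$ by symmetry, it follows that
\begin{equation}\label{eq:move}
h_1t(Sh_2\cdot a)=(h_1\triangleright e)\,t(a)h_2=t(a)e_{h_1}h_2=t(a)he.
\end{equation}
For $a=e$, \eqref{eq:move} shows that $Phe=PhP$, while \eqref{eq:Y3} shows that $ehP=PhP$. So $P$ commutes with the elements $ehe$ and with $A$, and is therefore central in $R$. The left side of \eqref{eq:b} equals $eh\,t(a)le=Ph\,t(a)le$, so the two equalities follow from \eqref{eq:Y3} and \eqref{eq:move}.

Finally, $\delta(t(a))\in R\ot H$ commutes with $P\ot1$, and also with $\delta(b)=b\ot1$ for $b\in A$. Hence \eqref{eq:Y2} equals $\delta(t(a))(P\ot1)=e\z a\z a\w_1e\w\ot a\w_2$.
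\end{proof}

We record some special cases of \eqref{eq:a} and \eqref{eq:b}, followed by consequences of \eqref{eq:Y2} and \eqref{eq:inv}:
\begin{gather}
\pi(h)=s(e_{h_1})\pi(h_2)=t(e_{h_2})\pi(h_1)=\pi(h_1)t(e_{Sh_2}),\label{eq:units}\\
\pi(h_1)s(a)\pi(Sh_2)=s(h\cdot a),\qquad \pi(Sh_1)t(a)\pi(h_2)=t(Sh\cdot a),\label{eq:conj}\\
s(a\z)\pi(a\w_1h)\ot a\w_2=t(a\z)\pi(h)\ot a\w,\qquad s(a)\pi(h)=t(a\z)\pi(S(a\w)h).\label{eq:c}
\end{gather}

\subsection{The left bialgebroid}

\begin{thm}\label{th:left}
The algebra $\Hh=PR$ is a standard left $A$-bialgebroid with target map $t$, and it is left Hopf.
\end{thm}

\begin{proof}
Define $D:T\to\Hh\ot_A\Hh$ by $D(ah)=s(a)\pi(h_1)\ot_A\pi(h_2)$. Its image lies in the Takeuchi product, because
\[
\pi(h_1)t(b)\ot_A\pi(h_2)=\pi(h_1)\ot_As(h_2\cdot b)\pi(h_3)=\pi(h_1)\ot_A\pi(h_2)s(b)
\]
by \eqref{eq:b} and \eqref{eq:a}. It is multiplicative, since by \eqref{eq:a} and \eqref{eq:units}
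\begin{align*}
D(ah)D(bl)&=s(a)\pi(h_1)s(b)\pi(l_1)\ot_As(e_{h_2})\pi(h_3l_2)\\
&=s(a)\pi(h_1)s(b)\pi(l_1)\ot_A\pi(h_2l_2)=D(a(h_1\cdot b)h_2l).
\end{align*}
By \eqref{eq:c}, $D(t(a))=t(a\z)\ot_A\pi(a\w)=P\ot_At(a)$. In particular $D(P)=D(e)$ is the unit, so $D\circ\pr=D$. Thus $\Delta_l=D|_\Hh$ is an algebra map and a bimodule map, and it sends $s(a)\pi(h)$ to $D(ah)$. Coassociativity is clear from this formula.

Put $\epsilon_l(x)=x\act e$. As $A$ is an $\Hh$-module with $s(a)t(b)\act c=acb$, this is a bimodule map with the required behavior on products. We have $\epsilon_l\pi(h)=e_h$, so the counit axioms are the first two equalities of \eqref{eq:units}.

For the last claim, define $\kappa:T\to\Hh\ot_{A^{op}}\Hh$ by $\kappa(ah)=s(a)\pi(h_1)\ot\pi(Sh_2)$. Then $\kappa(xe)=\kappa(x)$ by \eqref{eq:units}. Using \eqref{eq:c} and \eqref{eq:b},
\begin{align*}
\kappa(t(b)ah)&=s(a)t(b\z)\pi(h_1)\ot\pi(S(h_2)S(b\w))\\
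&=s(a)\pi(h_1)\ot t(Sh_2\cdot b\z)\pi(S(h_3)S(b\w))\\
&=s(a)\pi(h_1)\ot\pi(Sh_2)t(b\z)\pi(Sb\w)=\kappa(ah)(1\ot s(b)).
\end{align*}
Hence $\kappa\circ\pr=\kappa$, and $x\ot_Ay\mapsto\kappa(x)(1\ot y)$ is well defined. By \eqref{eq:conj} and \eqref{eq:units},
\[
\pi(h_1)\ot_A\pi(h_2)\pi(Sh_3)=\pi(h)\ot_AP,\qquad \pi(h_1)\ot_{A^{op}}\pi(Sh_2)\pi(h_3)=\pi(h)\ot_{A^{op}}P.
\]
So this map is inverse to $x\ot y\mapsto x_{(1)}\ot_Ax_{(2)}y$.
\end{proof}

\subsection{The antipode}

The element $V(a)$ in the next proof is the one used for the antipode in \cite{Lu,BM}. Our treatment of it adapts the global computation in \cite[Section 3]{St}.

\begin{lemma}\label{le:u}
\begin{enumerate}[(i)]
\item The map $u$ is multiplicative, and $u(h\cdot a)=S^2h\cdot u(a)$.
\item If $u(e)=e$, then
\[
\pi(Sa\w)\,t(u(a\z))=s(a),\qquad u(a\z)\ot a\w=S^2(a\w_1)\cdot a\z\ot a\w_2.
\]
\item If $\rho$ is global and $S$ is bijective, then $u$ is bijective.
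\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Put $V(a)=S^2(a\w)a\z\in U$. Let $f$ lie in the span of $H\triangleright A$. By symmetry $fe=ef\in A$, so $f$ commutes with $t(a)$. Applying $\delta$, we see that $f\ot1$ commutes with $a\z a\w_1\ot a\w_2$. Therefore
\begin{align*}
a\z f\ot a\w&=a\z a\w_1S(a\w_2)f\ot a\w_3=a\z a\w_1(Sa\w_3\triangleright f)S(a\w_2)\ot a\w_4\\
&=(Sa\w_1\triangleright f)a\z\ot a\w_2.
\end{align*}
By \eqref{eq:U}, $V(a)f=S^2(a\w_2)(Sa\w_1\triangleright f)a\z=fV(a)$. In particular $V(a)=eV(a)e\in R$, and
\[
V(ab)=S^2(b\w)V(a)b\z=V(b)V(a).
\]
From $t(Sh\cdot a)=eS(h_1)t(a)h_2$ and \eqref{eq:Y2} we obtain
\begin{equation}\label{eq:tu}
t(u(a))=eS^2(a\w_2)t(a\z)S(a\w_1)=eS^2(a\w)Pa\z=PV(a).
\end{equation}
Since $t$ is injective and anti-multiplicative, $u$ is multiplicative.

As $S^2(h_2)S(h_1)=\epsilon(h)1$, axiom (PYD3) gives
\[
(h\cdot a)\z\ot S^2((h\cdot a)\w)=h_2\cdot a\z\ot S^2(h_3a\w)S(h_1).
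\]
By symmetry and \eqref{eq:U}, $S(h_1)(h_2\cdot b)=bS(h)e$. Hence $V(h\cdot a)=S^2(h_2)V(a)S(h_1)e$. Multiplying by $P$ and using \eqref{eq:conj}, we find
\[
t(u(h\cdot a))=\pi(S^2h_2)\,t(u(a))\,\pi(Sh_1)=t(S^2h\cdot u(a)).
\]

\ul{(ii)}. Now $PV(e)=P$, and \eqref{eq:sym} gives
\[
V(a\z)\ot a\w=S^2(a\w_1)V(e)a\z\ot a\w_2.
\]
Thus $\pi(Sa\w)t(u(a\z))=PS(a\w)V(a\z)=PV(e)a=s(a)$. For the second identity, multiply the first leg of the display on the left by $e$ and let it act on $e$. By \eqref{eq:tu}, $V(b)\act e=u(b)$ and $V(e)$ acts as the identity.

\ul{(iii)}. Here $P=e$ and $u(e)=e$. Applying $\epsilon_l$ to the first identity of (ii) gives
\[
a=S(a\w)\cdot u(a\z)=u\big(S^{-1}(a\w)\cdot a\z\big),
\]
so $u$ is surjective. By \eqref{eq:tu} and (ii), $t(u(a))=eV(a)=u(a\z)S^2(a\w)$. If $u(a)=0$, it follows that $u(a\z)\ot a\w=0$, and then $a=0$ by the display.
\end{proof}

\begin{thm}\label{th:hopf}
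If $u$ is bijective, then the left bialgebroid $\Hh$ is a standard Hopf algebroid, with
\[
s_r=t,\qquad t_r=s\circ u^{-1},\qquad \Ss(s(a)\pi(h))=\pi(Sh)\,t(u(a)),\qquad \epsilon_r=\epsilon_l\circ\Ss.
\]
\end{thm}

\begin{proof}
By Lemma \ref{le:u}, $u$ is an algebra automorphism. Define $\sigma:T\to\Hh$ by $\sigma(ah)=\pi(Sh)t(u(a))$. By \eqref{eq:b},
\[
\sigma(bl)\sigma(ah)=\pi(S(l)S(h_2))\,t(S^2h_1\cdot u(b))\,t(u(a))=\sigma(a(h_1\cdot b)h_2l),
\]
so $\sigma$ is anti-multiplicative. Lemma \ref{le:u}(ii) says that $\sigma(t(a))=s(a)$. Hence $\sigma(P)=\sigma(e)=P$ and $\sigma\circ\pr=\sigma$. So $\Ss=\sigma|_\Hh$ is an anti-algebra map given by the stated formula, and it satisfies (H3) and $\Ss\pi=\pi S$.

We need a right-handed version of \eqref{eq:a}, namely
\begin{equation}\label{eq:d}
\pi(h)t_r(b)\pi(l)=\pi(hl_2)\,t_r(Sl_1\cdot b).
\end{equation}
Write $b=u(c)$. By Lemma \ref{le:u}(i) and the symmetry of the action,
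\[
u\big(hl_2\cdot u^{-1}(Sl_1\cdot b)\big)=S^2(hl_2)\cdot(Sl_1\cdot b)=(S^2h_1\cdot b)\,e_{S^2(h_2l)}=u\big((h_1\cdot c)e_{h_2l}\big).
\]
By \eqref{eq:a}, the right side of \eqref{eq:d} is therefore $s((h_1\cdot c)e_{h_2l_1})\pi(h_3l_2)=s(h_1\cdot c)\pi(h_2l)$. This is the left side.

Define $D_r:T\to\Hh\ot^r\Hh$ by $D_r(ah)=s(a)\pi(h_1)\ot^r\pi(h_2)$. By \eqref{eq:b} and \eqref{eq:d},
\[
t(b)\pi(h_1)\ot^r\pi(h_2)=\pi(h_1)\ot^r\pi(h_3)t_r(Sh_2\cdot b)=\pi(h_1)\ot^rt_r(b)\pi(h_2),
\]
so $D_r$ lands in the Takeuchi product. It is multiplicative, because \eqref{eq:d} and \eqref{eq:units} give
\begin{align*}
D_r(ah)D_r(bl)&=s(a)\pi(h_1)s(b)\pi(l_1)\ot^r\pi(h_2l_3)t_r(e_{Sl_2})\\
&=s(a)\pi(h_1)s(b)\pi(l_1)\ot^r\pi(h_2l_2)=D_r(a(h_1\cdot b)h_2l).
\end{align*}
Moreover, Lemma \ref{le:u} shows that
\[
\pi(a\w)t_r(a\z)=s\big(u^{-1}(S^2(a\w_1)\cdot a\z)\big)\pi(a\w_2)=s(a\z)\pi(a\w)=t(a).
\]
Hence $D_r(t(a))=t(a\z)\ot^r\pi(a\w)=P\ot^rt(a)$. As before, $D_r\circ\pr=D_r$, and $\Delta_r=D_r|_\Hh$ is an algebra map.

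Both comultiplications send $s(a)$ to $s(a)\ot P$ and $t(a)$ to $P\ot t(a)$, so each of them is linear for both bimodule structures. Coassociativity of $\Delta_r$ and (H2) hold because all the composites involved send $s(a)\pi(h)$ to $s(a)\pi(h_1)\ot\pi(h_2)\ot\pi(h_3)$.

Since $\Ss s_r=s$ and $\Ss t_r=t$, the bilinearity of $\epsilon_r$ and its behavior on products follow from those of $\epsilon_l$. By \eqref{eq:d} we have $\Hh=\pi(H)t_r(A)$, so the counit axioms need only be checked on $\pi(h)$. They read
\[
\pi(h_1)t(e_{Sh_2})=\pi(h)=\pi(h_2)t_r(e_{Sh_1}),
\]
and follow from \eqref{eq:units} and \eqref{eq:d}. Axiom (H1) holds because $s_r$ and $t_l$ have the same image, as do $t_r$ and $s_l$. Finally, for $x=s(a)\pi(h)$, \eqref{eq:conj} gives
\begin{gather*}
\mu(\Ss\ot I)\Delta_l(x)=\pi(Sh_1)t(u(a))\pi(h_2)=t(Sh\cdot u(a))=s_r\epsilon_r(x),\\
\mu(I\ot\Ss)\Delta_r(x)=s(a)\pi(h_1)\pi(Sh_2)=s(ae_h)=s_l\epsilon_l(x).
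\end{gather*}
This is (H4).
\end{proof}

The hypothesis on $u$ can fail, even in finite dimension.

\begin{exmp}\label{ex:sweedler}
Let $\operatorname{char}k\ne2$, and let $H$ be Sweedler's Hopf algebra, with $g^2=1$, $x^2=0$, $gx=-xg$, $\Delta(g)=g\ot g$ and $\Delta(x)=x\ot1+g\ot x$. It acts globally on $A=k[y]/(y^2)$ by $g\cdot y=-y$ and $x\cdot y=1$. In $R=A\#H$ we have $xy=1-yx$. The element $1-2yx$ has square $1$, commutes with $g$, and anticommutes with $x$ and $y$. Hence
\[
P=\tfrac12\big(1+(1-2yx)g\big)=\tfrac12(1+g)-yxg
\]
is a central idempotent, and $Pg=P(1-2yx)$.

Put $t(a)=aP$, so that $t(y)=\frac12y(1+g)$. Then \eqref{eq:Y1} holds. As the action is global, it suffices to check \eqref{eq:Y3} for $h=g$ and $h=x$. The only nontrivial case is $xyP=P(1-yx)=Pyx+Pg$. For \eqref{eq:Y2} we compute
\[
(P\ot1)\delta(P)=\tfrac12P\ot1+\tfrac12P(1-2yx)g\ot g-Py\ot xg=P\ot\tfrac12(1+g)-Py\ot xg.
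\]
This is the case $a=1$, and the case $a=y$ follows on multiplying by $y\ot1$. So $t$ defines a partial Yetter--Drinfeld structure. However, $S^2(x)=-x$, and so $u(1)=1+xg\cdot y=0$. Thus $u=0$.
\end{exmp}

\section{From Hopf algebroids to partial coactions}\label{se:converse}

\subsection{Recovering the coaction}

We now fix an arbitrary partial action and a central idempotent $P\in R$. Suppose that $\Hh=PR$ carries a standard left bialgebroid structure, with target map $t$. As $\Hh\subseteq A\ot H$, we may write $t(a)=a\z a\w$, and $t(e)=P$. There is a well-defined map
\[
\iota:\Hh\ot_A\Hh\to\Hh\ot H,\qquad \iota\Big(x\ot_A\sum b_il_i\Big)=\sum t(b_i)x\ot l_i.
\]

\begin{lemma}\label{le:bialg}
The map $t$ satisfies \eqref{eq:Y1}. Moreover, for $a\in A$, $h\in H$ and $x\in R$,
\begin{gather}
eh\,t(a)=t(h_2\cdot a)h_1e,\label{eq:W}\\
\iota\Delta_l(Px)=(t(e\z)\ot e\w)\,\delta(x).\label{eq:iota}
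\end{gather}
\end{lemma}

\begin{proof}
Since $t(a)\in\Hh$ commutes with $Pb$, it commutes with $b$. Checking on $x=a\#h$, we see that $\epsilon_l(Px)=x\act e$ for all $x\in R$. So $t(a)\act e=a$, and \eqref{eq:Y1} follows.

The counit axiom gives $t(e_{h_2})\pi(h_1)=\pi(h)$. Now apply $x\ot_Ay\mapsto t(\epsilon_l(y))x$ to the Takeuchi identity
\[
\pi(h_1)t(a)\ot_A\pi(h_2)=\pi(h_1)\ot_A\pi(h_2)s(a).
\]
The result is $\pi(h)t(a)=t(h_2\cdot a)\pi(h_1)$, which is \eqref{eq:W}.

Finally, $\pi(h)=e_{h_1}e\z e\w h_2$, so that
\[
\iota\Delta_l(s(a)\pi(h))=t(e\z)s(a)t(e_{h_2})\pi(h_1)\ot e\w h_3=t(e\z)s(a)\pi(h_1)\ot e\w h_2.\qedhere
\]
\end{proof}

Identity \eqref{eq:W} is weaker than \eqref{eq:Y3}, because of the factor $e$ on the right. The next lemma removes this factor. We do so first on the image of the antipode, and then on all of $H$.

\begin{lemma}\label{le:strong}
If the action is symmetric and \eqref{eq:Y2} holds, then \eqref{eq:Y3} holds.
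\end{lemma}

\begin{proof}
Put $v(h)=\epsilon(h)e-e_{Sh}$. Then $h_1\cdot v(h_2)=0$ by \eqref{eq:e}, so $eh_1t(v(h_2))=0$ by \eqref{eq:W}. In $A\ot H$, this reads
\[
h_1\cdot v(h_3)\z\ot h_2v(h_3)\w=0.
\]
Use this with $h_2$ in place of $h$, act by $Sh_1$ on the first leg, and apply $S$ to the second leg. Symmetry gives $Sh_1\cdot(h_2\cdot c)=c\,e_{Sh}$, and so
\[
v(h_3)\z e_{Sh_1}\ot S(v(h_3)\w)S(h_2)=0.
\]
Applying $c\ot l\mapsto t(c)l$ and using \eqref{eq:inv}, we obtain $t(e_{Sh_1})v(h_3)S(h_2)=0$. Hence, by \eqref{eq:W},
\[
t(e_{Sh_1})S(h_2)=t(e_{Sh_1})e_{Sh_3}S(h_2)=t(e_{Sh_1})S(h_2)e=eS(h)P.
\]
Thus $t(e_{Sh})=eS(h_1)Ph_2$. The computation \eqref{eq:move} now shows that $l_1t(e_{Sl_2})=\pi(l)$ for every $l\in H$. Using \eqref{eq:W} twice, and \eqref{eq:e}, we find
\begin{align*}
\pi(h)\pi(l)&=Phl_1t(e_{Sl_2})=t(h_2l_2\cdot e_{Sl_3})h_1l_1e\\
&=t(e_{h_3})t(e_{h_2l_2})h_1l_1e=t(e_{h_2})h_1le.
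\end{align*}
So, for fixed $h$, the element $z=t(e_{h_2})h_1-\pi(h)\in T$ satisfies $zle=0$ for all $l\in H$.

We claim that this forces $z=0$. Write $z=\sum a^im^i$ with $a^i\in A$ and $m^i\in H$. For all $l$,
\[
0=\delta(zl_1e)(1\ot Sl_2)=\sum a^im^i_1le\ot m^i_2.
\]
Apply $\Delta$ to the last leg. The resulting identity holds for every $l$, so by linearity we may substitute the antipode of the middle leg for $l$. This gives
\[
0=\sum a^im^i_1S(m^i_2)e\ot m^i_3=\sum a^i\ot m^i,
\]
as claimed. Therefore $\pi(h)=t(e_{h_2})h_1$, and
\[
eh\,t(a)=t(h_2\cdot a)\pi(h_1)=t(h_3\cdot a)t(e_{h_2})h_1=t(h_2\cdot a)h_1.\qedhere
\]
\end{proof}

Both hypotheses of Lemma \ref{le:strong} are supplied by an antipode.

\begin{lemma}\label{le:antipode}
Suppose that the left bialgebroid $\Hh$ is part of a standard Hopf algebroid. Then the action is symmetric, \eqref{eq:Y2} holds, $u$ is bijective, and $t_r=s\circ u^{-1}$.
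\end{lemma}

\begin{proof}
Since $t_r$ and $s$ have the same image, $s=t_r\circ\nu$ for an algebra automorphism $\nu$ of $A$. By (H3), $\Ss t=s$ and $\Ss s=t\nu$. By \eqref{eq:a} we have $\pi(h_1)s(a)\pi(Sh_2)=s(h\cdot a)$. Applying $\Ss^2$ to this identity gives
\[
\nu(h\cdot a)=S^2h\cdot\nu(a).
\]

\ul{Symmetry}. Applying $\Ss$ to $\pi(l)\pi(h)=s(e_{l_1})\pi(l_2h)$, we find that $\pi(p)\pi(q)=\pi(pq_1)t(e_{Sq_2})$ for $p=Sh$ and $q=Sl$. Let both sides act on $a$. By \eqref{eq:e},
\[
p\cdot(q\cdot a)=pq_1\cdot(ae_{Sq_2})=(p_1q_1\cdot a)e_{p_2q_2}e_{p_3}=(p_1q\cdot a)e_{p_2}
\]
for all $p,q\in S(H)$. Take $p=S^2h$ and $q=S^2l$, replace $a$ by $\nu(a)$, and apply $\nu^{-1}$. This proves that the action is symmetric.

\ul{Identity \eqref{eq:Y2}}. Define
\[
\Lambda:R\to t(A)\ot H,\qquad \Lambda(x)=(s_r\epsilon_r\ot I)\big((P\ot1)\delta(x)\big).
\]
By (H4), $\Lambda(a\#h)=\Ss(s(a)\pi(h_1))\pi(h_2)\ot h_3$. Consider the two maps
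\begin{align*}
m_l&:\Hh\ot_A\Hh\to\Hh\ot H,& y\ot_Az&\mapsto(\Ss(y)\ot1)\delta(z),\\
m_r&:\Hh\ot^r\Hh\to\Hh\ot H,& y\ot^rz&\mapsto(y\ot1)\Lambda(z).
\end{align*}
The first is well defined because $\Ss t=s$. The second is well defined because the bilinearity of $\epsilon_r$ gives $\Lambda(zt_r(b))=(t(b)\ot1)\Lambda(z)$.

Since $\delta(\pi(h))=\delta(e\#h)\delta(P)$, we have $m_l\Delta_l(Px)=\Lambda(x)\delta(P)$ for $x\in R$. Taking $x=P$ gives
\begin{equation}\label{eq:Lambda}
(P\ot1)\delta(P)=\Lambda(P)\delta(P).
\end{equation}
Next, (H4) implies $s_r\epsilon_r(y\pi(h))=\pi(Sh_1)\,s_r\epsilon_r(y)\,\pi(h_2)$. Since also $\delta(\pi(h))=\delta(P)\delta(e\#h)$, we get
\[
\Lambda(\pi(h))=(\pi(Sh_1)\ot1)\,\Lambda(P)\,(\pi(h_2)\ot h_3).
\]
Now $\Delta_r(s(a)\pi(h))=s(a)\pi(h_1)\ot^r\pi(h_2)$, as $s(a)$ lies in the image of $t_r$. The elements $s(a)$ and $\pi(h_1)\pi(Sh_2)=s(e_h)$ commute with $t(A)$, and $s(e_{h_1})\pi(h_2)=\pi(h)$. It follows that $m_r\Delta_r(Px)=\Lambda(P)\delta(x)$ for $x\in R$.

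Take $x=t(a)$, for which $\Delta_r(x)=P\ot^rx$. With \eqref{eq:Lambda}, we obtain
\[
\Lambda(t(a))=\Lambda(P)\delta(P)\delta(t(a))=(P\ot1)\delta(t(a)).
\]
The right side therefore lies in $t(A)\ot H$, where $t\epsilon_l\ot I$ is the identity. But $\epsilon_l\ot I$ sends it to $a\z\ot a\w$. This proves \eqref{eq:Y2}.

\ul{The map $u$}. By \eqref{eq:inv}, $s(a)=t(a\z)\pi(Sa\w)$. Applying $\epsilon_l\Ss$ gives $\nu(a)=S^2(a\w)\cdot a\z=u(a)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{th:main}
Let $H$ be any Hopf algebra and let $A$ be any partial $H$-module algebra. There is a bijective correspondence between
\begin{enumerate}[(a)]
\item central idempotents $P\in\ul{A\#H}$, together with a standard Hopf algebroid structure on $P\,\ul{A\#H}$;
\item partial Yetter--Drinfeld structures $\rho$ on $A$ whose Drinfeld map is bijective.
\end{enumerate}
It is given by $t_l=\rho$ and $P=\rho(1_A)$. If such a structure exists, then the action and the coaction are both symmetric.
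\end{thm}

\begin{proof}
Theorems \ref{th:left} and \ref{th:hopf} lead from (b) to (a). Lemmas \ref{le:bialg}, \ref{le:antipode} and \ref{le:strong} show that the target map of a structure as in (a) is as in (b). This map determines $P$, $s_r$ and $t_r=s\circ u^{-1}$. These determine $\Delta_l$, $\epsilon_l$, $\Delta_r$ and $\Ss$ on the generators $s(a)$ and $\pi(h)$, and then $\epsilon_r$ by (H4). So the two constructions are mutually inverse. The last statement is Lemma \ref{le:rules}.
\end{proof}

The two cases in Examples \ref{ex:basic}(1) and (2) contain the two Hopf algebroid theorems of \cite{BV}, and give their exact range of validity. For instance, $\ul{A\#H}$ is a standard Hopf algebroid with $t_l=s_l$ if and only if $A$ is commutative and $h_1\cdot a\ot h_2=h_2\cdot a\ot h_1$ for all $h$ and $a$. On the other hand, the left Hopf bialgebroid of Example \ref{ex:sweedler} is not part of any standard Hopf algebroid. So the condition on $u$ cannot be omitted from (b).

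For the whole partial smash product, one can also classify the bialgebroid structures.

\begin{thm}\label{th:BM}
Let $H$ be any Hopf algebra, acting partially and symmetrically on $A$.
\begin{enumerate}[(i)]
\item The standard left bialgebroid structures on $\ul{A\#H}$ correspond bijectively to the global partial Yetter--Drinfeld structures on $A$. All of them are left Hopf.
\item If $S$ is bijective, each of them extends uniquely to a standard Hopf algebroid structure.
\end{enumerate}
\end{thm}

\begin{proof}
Given a standard left bialgebroid with $P=e$, \eqref{eq:iota} says that $\iota\Delta_l=\delta$. Applying this to $\Delta_l(t(a))=e\ot_At(a)$ gives \eqref{eq:Y2}. Now (i) follows from Lemmas \ref{le:bialg} and \ref{le:strong} and Theorem \ref{th:left}. Part (ii) follows from Lemma \ref{le:u}(iii) and Theorem \ref{th:main}.
\end{proof}

\subsection{A noncommutative Kellendonk--Lawson theorem}

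Theorem \ref{th:main} also recovers both the action and the coaction from an abstract Hopf algebroid. Recall that a partial representation $F$ of $H$ satisfies, among other identities, $F(1)=1$ and $F(h_1)F(Sh_2)F(l)=F(h_1)F(S(h_2)l)$; see \cite{ABV}. Algebra maps are examples.

\begin{cor}
Let $\Kk$ be a Hopf algebroid over $A$. Let $F:H\to\Kk$ be a partial representation that commutes with both comultiplications and with the antipodes. Then $h\cdot a=\epsilon_l(F(h)s_l(a))$ is a partial action, and
\[
\Pi:\ul{A\#H}\to\Kk,\qquad \Pi(a\#h)=s_l(a)F(h),
\]
is an algebra map.

If $\Pi$ is a split epimorphism of $\ul{A\#H}$-bimodules, then $\Kk$ is isomorphic to the Hopf algebroid of a partial Yetter--Drinfeld structure on $A$ with bijective Drinfeld map. This structure is global if and only if $\Pi$ is bijective.
\end{cor}

\begin{proof}
The counit axiom, applied to $F(h)s_l(a)$, gives $F(h)s_l(a)=s_l(h_1\cdot a)F(h_2)$. By (H4), $F(h_1)F(Sh_2)=s_l(e_h)$, and hence
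\[
s_l(e_{h_1})F(h_2l)=F(h_1)F(Sh_2)F(h_3l)=F(h)F(l).
\]
Multiplying these two identities on the right by an element of $s_l(A)$ and applying $\epsilon_l$, we get the second and third axioms of a partial action. The first is clear. The same identities show that $ah\mapsto s_l(a)F(h)$ is multiplicative on $T$, and it sends $e$ to $1$.

A bimodule section of $\Pi$ sends $1$ to a central idempotent $P$ such that $\Pi$ restricts to an algebra isomorphism $PR\cong\Kk$. The transported Hopf algebroid structure is standard, so Theorem \ref{th:main} applies. Finally, $\Pi$ is bijective if and only if $P=e$.
\end{proof}

When $H$ and $\Kk$ are commutative and $F$ is an algebra map, the action is trivial. This is the situation of the dual Kellendonk--Lawson theorem in \cite{BV}.

\section{A duality result}\label{se:dual}

A \emph{skew pairing} \cite{Sch} between left $A$-bialgebroids $\Kk$ and $\Hh$ is a linear map $\pair{-}{-}:\Kk\ot\Hh\to A$ such that
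\begin{enumerate}[(SP1)]
\item $\pair{s(a)t(b)Xs(c)t(d)}{L}\,f=a\,\pair{X}{s(c)t(f)Ls(d)t(b)}$;
\item $\pair{X}{LM}=\pair{X_{(1)}}{L\,t(\pair{X_{(2)}}{M})}$;
\item $\pair{XY}{L}=\pair{X\,s(\pair{Y}{L_{(1)}})}{L_{(2)}}$;
\item $\pair{X}{1}=\epsilon_l(X)$ and $\pair{1}{L}=\epsilon_l(L)$.
\end{enumerate}
Here $X,Y\in\Kk$, $L,M\in\Hh$ and $a,b,c,d,f\in A$.

Let $K$ be a second Hopf algebra, and let $\tau:K\ot H\to k$ be a skew pairing over $k$. Thus $\tau(\xi,hl)=\tau(\xi_1,h)\tau(\xi_2,l)$ and $\tau(\xi\zeta,h)=\tau(\zeta,h_1)\tau(\xi,h_2)$, and pairing with a unit gives the counit. Suppose that $A$ has a partial action and a partial Yetter--Drinfeld structure for each of $H$ and $K$. We denote the objects attached to $K$ by $T_K$, $t_K$, $P_K$ and $\Kk$. For $X=a\xi\in T_K$, put $X(h)=a\,\tau(\xi,h)$.

\begin{thm}
Assume that $h\cdot a=t_K(a)(h)$ and $\xi\cdot a=a\z\tau(\xi,Sa\w)$ for all $a\in A$, $h\in H$ and $\xi\in K$. Then
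\[
\pair{X}{s(b)\pi(h)}=(Xb)(h)
\]
defines a skew pairing between $\Kk$ and $\Hh$.
\end{thm}

\begin{proof}
Define $\pair{X}{bh}=(Xb)(h)$ on $T_K\ot T$. The multiplicativity of $\tau$ gives, for $X,Y\in T_K$,
\begin{equation}\label{eq:ev}
(XY)(h)=\big(X\,Y(h_1)\big)(h_2),\qquad (t_K(b)X)(h)=X(h_1)(h_2\cdot b).
\end{equation}
We claim that, for all $X\in T_K$, $L\in T$ and $c\in A$,
\begin{gather*}
\pair{cX}{L}=c\pair{X}{L},\qquad \pair{Xc}{L}=\pair{X}{cL},\qquad \pair{Xt_K(c)}{L}=\pair{X}{Lc},\\
\pair{X}{t(c)L}=\pair{X}{L}c,\qquad \pair{t_K(c)X}{L}=\pair{X}{Lt(c)}.
\end{gather*}
The first two identities are clear, and the third follows from the first half of \eqref{eq:ev}. For the fourth, we may take $L=eh$. By \eqref{eq:sym},
\[
(\xi_1\cdot c\z)\tau(\xi_2,c\w)=c^{[0][0]}\tau\big(\xi,S(c^{[0][1]})c\w\big)=e\z c\,\tau(\xi,Se\w)=(\xi\cdot e)c.
\]
So $\pair{a\xi}{t(c)h}=a(\xi_1\cdot e)c\,\tau(\xi_2,h)=\pair{a\xi}{eh}c$. The fifth identity follows from the fourth, \eqref{eq:Y3} and the second half of \eqref{eq:ev}.

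For $X\in\Kk$, these identities give $\pair{X}{\pr(L)}=\pair{X}{L}$. So the restriction to $\Kk\ot\Hh$ is given by the stated formula, and it satisfies (SP1). Axiom (SP4) is immediate, and (SP3) is the first half of \eqref{eq:ev}.

For (SP2), recall from \eqref{eq:c} that $\Hh=t(A)\pi(H)=s(A)\pi(H)$. By (SP1) we may therefore take $M=\pi(l)$, and then $L=\pi(h)$. Write $X=\sum a\xi$. By \eqref{eq:iota} and \eqref{eq:Y2} for $K$, we have $\iota\Delta_l(X)=(P_K\ot1)\delta(X)$, and hence
\[
t_K(X_{(2)}(l))X_{(1)}=\sum P_Ka\xi_1\,\tau(\xi_2,l).
\]
The right side of (SP2) is the value of this element at $h$. By \eqref{eq:ev} and \eqref{eq:Y3}, this value is
\[
X(h_1l)\,e_{h_2}=\pair{X}{t(e_{h_2})h_1l}=\pair{X}{\pi(h)l}=\pair{X}{\pi(h)\pi(l)}.\qedhere
\]
\end{proof}

If $K$ acts trivially and $H$ coacts trivially, the second hypothesis is automatic. For $A$ and $K$ commutative and $H$ cocommutative, we then recover the skew pairing of \cite{BV}.

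\section{Conclusions and outlook}\label{se:concl}

Theorem \ref{th:main} places the earlier constructions in a single table, according to the nature of the action and of the coaction.
\begin{center}
\begin{tabular}{c|c|c|c}
& trivial coaction & global coaction & partial coaction\\ \hline
trivial action & $A\ot H$ & split Hopf algebroid & $A\ul\ot H$ \cite{BV}\\ \hline
global action & $A\#H$ & $A\#H$ \cite{Lu,BM} & $P(A\#H)$\\ \hline
partial action & $\ul{A\#H}$ \cite{BV} & $\ul{A\#H}$, e.g.\ $H_{par}$ \cite{ABV} & $P\,\ul{A\#H}$
\end{tabular}
\end{center}
In every position, the axioms (PYD1)--(PYD4) together with the bijectivity of $u$ are necessary and sufficient for a standard Hopf algebroid. The map $u$ is the identity in the first row and in the first column. It is bijective in the second column if $S$ is, and it can vanish in the third.

We have not determined whether $u$ can fail to be bijective in the second column when $S$ is not bijective. By Theorem \ref{th:main}, this is the question whether Theorem \ref{th:BM}(ii) holds for every Hopf algebra, and we do not know the answer even for global actions. Our classification concerns standard structures only, so it does not exclude antipodes that are unrelated to $S$. The Hopf coalgebroids that \cite{BV} expects from partial (co)module coalgebras are not treated here.

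\end{document}
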